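\documentclass[12pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[left=80pt,right=80pt,top=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Lat}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\Q}{Q_\hbar^\infty}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\conf}{\textnormal{conf}}
\newcommand{\mom}{\textnormal{mom}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title{A short proof of strict deformation quantization for abelian lattice gauge fields}
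\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of van Nuland's theorem that Weyl quantization of $U(1)^n$ lattice gauge fields becomes a strict deformation quantization in the continuum limit. The starting point is that, in this limit, the average electric field along the edges of a lattice takes every real value. It follows that quantization is injective and that momentum translations are unitarily implemented. One Gaussian integral then yields Rieffel's condition, at zero and away from zero alike. We obtain the theorem for all real $\hbar$, and we find that the norm of a quantized observable is a Lipschitz function of $\hbar$, with an explicit constant.
\end{abstract}

\section{Introduction}

Strict deformation quantization \cite{Landsman98,Rieffel93} makes precise what it means for a family of quantum C*-algebras to have a given classical limit. Products and commutators should converge to their classical counterparts, and the norm of each quantized observable should depend continuously on $\hbar$. The last requirement, Rieffel's condition, is usually the hardest to verify.

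In Hamiltonian lattice gauge theory \cite{KS,Wilson}, an abelian gauge field on a finite lattice has the cotangent bundle of a torus as its phase space. Van Nuland and Stienstra \cite{vNS20} quantized a large algebra of functions on this space, and found that Rieffel's condition fails. Van Nuland \cite[Theorem 3.1]{vN21} then showed that the defect disappears in the limit over all lattices, where one obtains a strict deformation quantization (see also \cite[Chapter 5]{vN22}). His proof, the only one we are aware of, treats Rieffel's condition by two separate and long arguments. At $\hbar=0$, it localizes an almost maximizing vector through successive partitions of the configuration space. At $\hbar\neq0$, it transports such a vector along a diffeomorphism between large subsets of a finer configuration space. In both cases the estimates have to be uniform in the lattice, and the opposite inequality is imported from earlier work \cite{vNS20,Stienstra}.

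The present paper replaces all of this by a computation in the Fourier basis. On a fixed lattice, the electric field on an edge is an integer vector. Once the edge may be cut anywhere, the average of the field along it can be any real vector (Lemma \ref{lem:onto}). Hence translating an observable in momentum does not change its quantum norm. Moreover, up to an error of order $|\hbar'-\hbar|$, the quantization of an observable at $\hbar'$ is a Gaussian average of the quantizations of its translates at $\hbar$ (Lemma \ref{lem:gauss}). These two facts give Rieffel's condition. The other conditions are read off from the Weyl relations. From \cite{vN21} we take only the definitions, and the only outside tools are elementary Fourier analysis and integration theory.

Gaussian averaging is a known way to obtain Lipschitz estimates for spectral edges, and we claim no novelty for it. Such estimates go back to Bellissard \cite{Bellissard}, and Cornean \cite{Cornean} derived them with heat kernels. Closest to our argument is that of Cornean and Purice \cite[Section 4]{CP}, who combine a Gaussian localization, the parallelogram law and unitary translations to treat pseudodifferential operators on $L^2(\R^d)$, extending a result of \cite{GRS}. The damping factor in Lemma \ref{lem:gauss} also appears in the dilations of Gerhold and Shalit \cite[Theorem 3.2]{GS} for rotation algebras, and Werner \cite{Werner} compares different values of $\hbar$ by related positive maps. The use of the Weyl relations for von Neumann's and Dirac's conditions is standard, see for instance \cite{BHR}. Our contribution is to see that Lemma \ref{lem:onto} makes this method available on the continuum Hilbert space, where it reduces to one exact identity.

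Section \ref{sct:2} recalls the construction of \cite{vN21} and expresses it through Weyl operators. Section \ref{sct:SDQ} proves the theorem. Section \ref{sct:outlook} records two variations that have the same proof.

\paragraph{Notation}
We put $G:=\T^n=\R^n/\Z^n$ and identify both $\g$ and $\g^*$ with $\R^n$. For a finite set $l$, the class of $x\in\g^l$ in $G^l$ is written $[x]$. The functions $\psi_a[x]:=e^{2\pi ia\cdot x}$, with $a\in(\Z^n)^l$, form an orthonormal basis of $L^2(G^l)$. Inner products are linear in the second argument. We write $|\cdot|$ for Euclidean norms, and $|\mu|$ for the variation of a complex measure $\mu$.

\section{Weyl operators and limit algebras}\label{sct:2}

\paragraph{Lattices}
A \emph{lattice} is a finite set $l$ of straight edges in $\R^D$, directed by the lexicographical order, whose relative interiors are pairwise disjoint. The length of an edge $e$ is $d_e$. We write $l\leq m$ if each edge of $l$ is a concatenation of edges of $m$. Two lattices have a common refinement, obtained by superimposing them and cutting at all crossings and endpoints. The lattices therefore form a directed set $\Lat$.

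\subsection{The classical systems}

\paragraph{Phase spaces}
The phase space of $l$ is $X^l:=G^l\times(\g^*)^l$. For $l\leq m$, the connecting map $\gamma_{lm}=(\gamma^\conf_{lm},\gamma^\mom_{lm}):X^m\to X^l$ is given by
\[
\gamma^\conf_{lm}(q)_e:=\sum_{e'\subseteq e}q_{e'},\qquad
\gamma^\mom_{lm}(v)_e:=\sum_{e'\subseteq e}\frac{d_{e'}}{d_e}\,v_{e'},
\]
where $e\in l$ and $e'\in m$. The transposes of these two maps are
\[
(T^{ml}b)_{e'}:=b_e,\qquad (S^{ml}\xi)_{e'}:=\frac{d_{e'}}{d_e}\,\xi_e\qquad(e'\subseteq e),
\]
with value $0$ on the edges $e'$ that lie in no edge of $l$. Since $\sum_{e'\subseteq e}d_{e'}=d_e$, we have
\begin{equation}\label{eq:ST}
\gamma^\mom_{lm}\circ T^{ml}=\id,\qquad \gamma^\conf_{lm}[S^{ml}x]=[x],\qquad S^{ml}\xi\cdot T^{ml}b=\xi\cdot b.
\end{equation}
Let $X^\infty$ be the inverse limit of the spaces $X^l$, with projections $\gamma_l:X^\infty\to X^l$. Each $\gamma_l$ is surjective, because by \eqref{eq:ST} the point $([x],v)$ lifts to the compatible family $([S^{ml}x],T^{ml}v)_{m\geq l}$.

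\paragraph{Observables}
For $z=(b,\xi)$ and $w=(b',\xi')$ in $Z^l:=(\Z^n)^l\times\g^l$, put
\[
E_z([x],v):=e^{2\pi ib\cdot x+i\xi\cdot v},\qquad \sigma(z,w):=2\pi(\xi\cdot b'-\xi'\cdot b).
\]
The Poisson bracket $\{f,g\}=\partial_vf\cdot\partial_xg-\partial_xf\cdot\partial_vg$ then satisfies $\{E_z,E_w\}=-\sigma(z,w)E_{z+w}$. Writing $z^m:=(T^{ml}b,S^{ml}\xi)\in Z^m$, we have
\begin{equation}\label{eq:refine}
E_z\circ\gamma_{lm}=E_{z^m},\qquad \sigma(z^m,w^m)=\sigma(z,w).
\end{equation}

The classical algebra $\A_0^l$ of \cite{vN21} is spanned by the functions $e^{2\pi ib\cdot}\otimes e^{i\xi\cdot}(h\circ P_V)$. Here $(b,\xi)\in Z^l$, the map $P_V$ is the orthogonal projection onto a linear subspace $V\subseteq\g^l$, and $h$ is a function on $V$ whose Fourier transform is smooth and compactly supported. Call a complex measure on $Z^l$ \emph{admissible} if it is a finite sum of measures with a smooth compactly supported density on an affine space $\{b\}\times(\xi+V)$. For $V=0$ these are point masses. Then $\A_0^l$ consists exactly of the functions
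\[
\hat\mu:=\int d\mu(z)\,E_z\qquad(\mu\text{ admissible}),
\]
and $\hat\mu$ determines $\mu$ by uniqueness of Fourier transforms.

\begin{lem}\label{lem:closed}
Let $f=\hat\mu$ and $g=\hat\nu$ be in $\A_0^l$, and let $\phi:\R\to\C$ be smooth. Then $\A_0^l$ contains $\bar f$ and
\[
f\star_\phi g:=\iint d\mu(z)\,d\nu(w)\,\phi(\sigma(z,w))\,E_{z+w},
\]
and $\A_0^m$ contains $f\circ\gamma_{lm}$ for all $m\geq l$.
\end{lem}
\begin{proof}
The class of smooth compactly supported densities on affine spaces is stable under conjugation, under forming product measures, and under multiplication by smooth functions. It is also stable under push-forward by an affine map: in suitable coordinates, such a map is a coordinate projection onto its image, and the push-forward integrates out the other variables. Apply this to the maps $z\mapsto-z$, $(z,w)\mapsto z+w$ and $z\mapsto z^m$.
\end{proof}

The choices $\phi(s)=1$ and $\phi(s)=-s$ give $fg$ and $\{f,g\}$. Thus $\A_0^l$ is a Poisson *-algebra, and by \eqref{eq:refine} the maps $f\mapsto f\circ\gamma_{lm}$ preserve its operations. The direct limit is the Poisson *-algebra
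\[
\A_0^\infty:=\{f\circ\gamma_l:~l\in\Lat,~f\in\A_0^l\}\subseteq C_b(X^\infty),
\]
and $A_0^\infty$ denotes its closure in the supremum norm.

\subsection{The continuum Hilbert space}

The spaces $\Hs^l:=L^2(G^l)$ are connected by the isometries $(\gamma^\conf_{lm})^*$, which send $\psi_a$ to $\psi_{T^{ml}a}$. Their direct limit $\Hs^\infty$ therefore has an orthonormal basis $(\psi_a)_{a\in\Gamma}$ indexed by the abelian group
\[
\Gamma:=\varinjlim\big((\Z^n)^l,T^{ml}\big).
\]
We regard $\Hs^l$ as a subspace of $\Hs^\infty$ and $(\Z^n)^l$ as a subgroup of $\Gamma$. An element of $\Gamma$ can be thought of as an integer electric field on some lattice. Its averages along the edges of $l$ are given by
\[
p_l:\Gamma\to(\g^*)^l,\qquad p_l(a):=\gamma^\mom_{lm}(a)\quad\text{for }a\in(\Z^n)^m,~m\geq l.
\]
By \eqref{eq:ST}, this is a well-defined homomorphism, and $p_l(b)=b$ for $b\in(\Z^n)^l$. The next lemma is what distinguishes the continuum from a single lattice.

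\begin{lem}\label{lem:onto}
The homomorphism $p_l$ is surjective.
\end{lem}
\begin{proof}
Let $e\in l$, $c\in\Z^n$ and $0<t<1$. Cut $e$ into two edges, the first of length $td_e$. Let $a$ be equal to $c$ on this first edge and to $0$ on all others. Then $p_l(a)$ equals $tc$ on $e$ and $0$ elsewhere. Such vectors generate $(\R^n)^l$ as a group.
\end{proof}

\subsection{The quantization map on the continuum}

On the lattice $l$, the quantization of $f=\hat\mu$ is the operator on $\Hs^l$ given by
\begin{equation}\label{eq:Ql}
Q_\hbar^l(f)\psi[y]:=\int d\mu(b,\xi)\,e^{2\pi ib\cdot(y+\frac12\hbar\xi)}\,\psi[y+\hbar\xi].
\end{equation}
For $\hbar\neq0$, the continuum quantization map is defined by
\begin{equation}\label{eq:Qinfty}
\Q(f\circ\gamma_l)|_{\Hs^m}:=Q_\hbar^m(f\circ\gamma_{lm})\qquad(m\geq l),
\end{equation}
and $A_\hbar^\infty$ is the norm closure of $\Q(\A_0^\infty)$. In \cite{vN21} these formulas are applied for $|\hbar|\leq1$, to the operator system $\M_0^l$ of those $f$ for which $|\xi_e|<1/2$ for all $e\in l$ on the support of $\mu$. Cutting each edge into $R$ equal parts divides the components of $\xi$ by $R$, so every element of $\A_0^\infty$ has a representative in some $\M_0^l$. We now show that \eqref{eq:Qinfty} is consistent for all $f\in\A_0^l$ and all $\hbar$. It therefore defines the same map as in \cite{vN21}, and the operator systems are not needed below.

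For $\hbar\in\R$ and $z=(b,\xi)\in Z^l$, define a unitary \emph{Weyl operator} on $\Hs^\infty$ by
\begin{equation}\label{eq:W}
W_\hbar(z)\psi_a:=e^{2\pi i\hbar\,\xi\cdot(p_l(a)+\frac12b)}\,\psi_{a+b}\qquad(a\in\Gamma).
\end{equation}
Comparing phases, and using $p_l(a+b)=p_l(a)+b$, gives the Weyl relations
\begin{equation}\label{eq:Weyl}
W_\hbar(z)W_\hbar(w)=e^{i\hbar\sigma(z,w)/2}\,W_\hbar(z+w),\qquad W_\hbar(z)^*=W_\hbar(-z).
\end{equation}
The map $z\mapsto W_\hbar(z)$ is strongly continuous, as one sees on basis vectors. For $f=\hat\mu\in\A_0^l$ we may thus form the strong integral
\begin{equation}\label{eq:Op}
\Op_\hbar(f):=\int d\mu(z)\,W_\hbar(z),\qquad\text{with}\quad\norm{\Op_\hbar(f)}\leq|\mu|(Z^l).
\end{equation}

\begin{lem}\label{lem:Op}
For $\hbar\in\R$ and $f\in\A_0^l$, the operator $\Op_\hbar(f)$ depends only on $f\circ\gamma_l$, and it restricts to $Q_\hbar^m(f\circ\gamma_{lm})$ on $\Hs^m$ for each $m\geq l$. In particular, $\Q(f\circ\gamma_l)=\Op_\hbar(f)$ for $\hbar\neq0$.
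\end{lem}
\begin{proof}
We have $S^{ml}\xi\cdot p_m(a)=\xi\cdot p_l(a)$ and $S^{ml}\xi\cdot T^{ml}b=\xi\cdot b$. Hence $W_\hbar(z^m)=W_\hbar(z)$, and so $\Op_\hbar(f\circ\gamma_{lm})=\Op_\hbar(f)$. Two representatives of an element of $\A_0^\infty$ agree on a common refinement $m$, since $\gamma_m$ is surjective. This proves the first claim, and reduces the second to the case $m=l$. There it follows by comparing \eqref{eq:Ql} with \eqref{eq:W} on the vectors $\psi_a$ with $a\in(\Z^n)^l$, for which $p_l(a)=a$.
\end{proof}

\section{Strict deformation quantization}\label{sct:SDQ}

We can now state the main result. Restricting $\hbar$ to $[-1,1]$, and weakening Lipschitz continuity to continuity, gives \cite[Theorem 3.1]{vN21}.

\begin{thm}\label{thm:main}
Put $Q_0^\infty:=\id_{\A_0^\infty}$. For every $\hbar\in\R$, the map $\Q:\A_0^\infty\to A_\hbar^\infty$ is linear, *-preserving and injective, and its image is an algebra. For all $f,g\in\A_0^\infty$,
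\begin{align*}
\lim_{\hbar\to0}\norm{\Q(f)\Q(g)-\Q(fg)}=0&\quad\text{(von Neumann's condition);}\\
\lim_{\hbar\to0}\norm{(-i\hbar)^{-1}[\Q(f),\Q(g)]-\Q(\{f,g\})}=0&\quad\text{(Dirac's condition);}\\
\hbar\mapsto\norm{\Q(f)}\text{ is Lipschitz continuous on }\R&\quad\text{(Rieffel's condition).}
\end{align*}
\end{thm}

The proof consists of Propositions \ref{prop:algebra}, \ref{prop:limits} and \ref{prop:Rieffel}. As $\Lat$ is directed, any two elements of $\A_0^\infty$ come from a single lattice. We therefore fix $l\in\Lat$ and $f=\hat\mu$, $g=\hat\nu$ in $\A_0^l$. We write $\Q(f)$ for $\Q(f\circ\gamma_l)$, and $p$ for $p_l$.

\begin{prop}\label{prop:algebra}
For $\hbar\neq0$, the map $\Q$ is linear, *-preserving and injective, and its image is an algebra.
\end{prop}
\begin{proof}
Linearity is clear. By \eqref{eq:Weyl}, we have $\Op_\hbar(f)^*=\Op_\hbar(\bar f)$ and
\begin{equation}\label{eq:product}
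\Op_\hbar(f)\Op_\hbar(g)=\Op_\hbar(f\star_\phi g)\qquad\text{for}\quad\phi(s)=e^{i\hbar s/2},
\end{equation}
where $f\star_\phi g\in\A_0^l$ by Lemma \ref{lem:closed}. For injectivity, write $f=\sum_be^{2\pi ib\cdot}\otimes h_b$. By \eqref{eq:W},
\[
\ip{\psi_{a+b}}{\Op_\hbar(f)\psi_a}=h_b\big(2\pi\hbar(p(a)+\tfrac12b)\big)\qquad(a\in\Gamma).
\]
By Lemma \ref{lem:onto}, the argument of $h_b$ runs through all of $(\g^*)^l$. So $\Op_\hbar(f)=0$ implies $f=0$.
\end{proof}

\begin{prop}\label{prop:limits}
\emph{(von Neumann's and Dirac's conditions)} For $\hbar\neq0$, we have
\begin{align*}
\norm{\Q(f)\Q(g)-\Q(fg)}&\leq\frac{|\hbar|}{2}\iint d|\mu|\,d|\nu|\,|\sigma|,\\
\norm{(-i\hbar)^{-1}[\Q(f),\Q(g)]-\Q(\{f,g\})}&\leq\frac{\hbar^2}{24}\iint d|\mu|\,d|\nu|\,|\sigma|^3,
\end{align*}
and both integrals are finite.
\end{prop}
\begin{proof}
By \eqref{eq:product} and the antisymmetry of $\sigma$, the two operators on the left are $\Op_\hbar(f\star_\phi g)$ with
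\[
\phi(s)=e^{i\hbar s/2}-1\qquad\text{and}\qquad\phi(s)=s-\tfrac2\hbar\sin\big(\tfrac{\hbar s}{2}\big),
\]
respectively. These functions are bounded in modulus by $|\hbar s|/2$ and $\hbar^2|s|^3/24$, so \eqref{eq:Op} gives the estimates. The integrals are finite because $\mu$ and $\nu$ have compact support.
\end{proof}

\subsection{Rieffel's condition}

For $v\in(\g^*)^l$, let $f_v(q,v'):=f(q,v'+v)$ be the translate of $f$ in momentum. Its measure is $e^{i\xi\cdot v}d\mu(b,\xi)$, so $f_v\in\A_0^l$. The first lemma gives a formula for the norm that covers the classical and the quantum case at once.

\begin{lem}\label{lem:norm}
For every $\hbar\in\R$, we have $\norm{\Q(f)}=\sup_v\norm{\Op_\hbar(f_v)}$.
\end{lem}
\begin{proof}
Let $\hbar\neq0$ and $v\in(\g^*)^l$. By Lemma \ref{lem:onto} there is a $c\in\Gamma$ with $2\pi\hbar\,p(c)=v$. By \eqref{eq:W}, the unitary $U\psi_a:=\psi_{a+c}$ satisfies $U^*W_\hbar(b,\xi)U=e^{i\xi\cdot v}W_\hbar(b,\xi)$. Hence $\Op_\hbar(f_v)=U^*\Q(f)U$, which has the same norm as $\Q(f)$.

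Let $\hbar=0$. By Lemma \ref{lem:Op} and \eqref{eq:Ql}, the operator $\Op_0(f_v)$ acts on each $\Hs^m$, $m\geq l$, as multiplication by $q\mapsto f(\gamma^\conf_{lm}(q),v)$. Its norm is therefore $\sup_{q\in G^l}|f(q,v)|$. The supremum over $v$ is $\norm{f}_\infty$, which equals $\norm{f\circ\gamma_l}_\infty$ as $\gamma_l$ is surjective.
\end{proof}

The second lemma compares two values of Planck's constant. Let $\hbar,\hbar'\in\R$ with $\kappa:=\hbar'-\hbar\neq0$. Identify $(\g^*)^l$ with $\R^k$, where $k=n|l|$. For $x,y\in\R^k$, define a Gaussian $\chi$ and diagonal operators $\chi_x$ on $\Hs^\infty$ by
\[
\chi(y):=(2|\kappa|)^{k/4}e^{-\pi|\kappa||y|^2},\qquad \chi_x\psi_a:=\chi(p(a)-x)\,\psi_a.
\]
Let $\mathcal D$ be the linear span of the basis vectors $\psi_a$. Since $\int\chi^2=1$, we have
\begin{equation}\label{eq:unity}
\int dx\,\norm{\chi_x\psi}^2=\norm{\psi}^2\qquad(\psi\in\mathcal D).
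\end{equation}

\begin{lem}\label{lem:gauss}
For $z=(b,\xi)\in Z^l$ and $\varphi,\psi\in\mathcal D$, with $|z|^2=|b|^2+|\xi|^2$, we have
\[
\int dx\,e^{2\pi i\kappa\,\xi\cdot x}\,\ip{\chi_x\varphi}{W_\hbar(z)\chi_x\psi}
=e^{-\frac\pi2|\kappa||z|^2}\,\ip{\varphi}{W_{\hbar'}(z)\psi}.
\]
\end{lem}
\begin{proof}
It suffices to take $\psi=\psi_a$ and $\varphi=\psi_{a+b}$, as both sides vanish for all other pairs of basis vectors. Put $r:=p(a)+\frac12b$. The parallelogram law gives $\chi(y+\frac12b)\chi(y-\frac12b)=e^{-\frac\pi2|\kappa||b|^2}\chi(y)^2$. Using this with $y=r-x$, and then the Fourier transform of the Gaussian $\chi^2$, we find that the left-hand side equals
\[
e^{2\pi i\hbar\,\xi\cdot r}\,e^{-\frac\pi2|\kappa||b|^2}\int dx\,e^{2\pi i\kappa\,\xi\cdot x}\chi(r-x)^2
=e^{2\pi i(\hbar+\kappa)\,\xi\cdot r}\,e^{-\frac\pi2|\kappa|(|b|^2+|\xi|^2)}.
\]
By \eqref{eq:W}, this is the right-hand side.
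\end{proof}

\begin{prop}\label{prop:Rieffel}
\emph{(Rieffel's condition)} For all $\hbar,\hbar'\in\R$, we have
\[
\Big|\norm{Q_{\hbar'}^\infty(f)}-\norm{\Q(f)}\Big|\leq C\,|\hbar'-\hbar|,\qquad\text{where}\quad C:=\frac\pi2\int d|\mu|(z)\,|z|^2.
\]
\end{prop}
\begin{proof}
We may assume that $\kappa=\hbar'-\hbar\neq0$. Let $\tilde f\in\A_0^l$ have the measure $e^{-\frac\pi2|\kappa||z|^2}d\mu(z)$. Integrating Lemma \ref{lem:gauss} against $\mu$ gives
\[
\ip{\varphi}{\Op_{\hbar'}(\tilde f)\psi}=\int dx\,\ip{\chi_x\varphi}{\Op_\hbar(f_{2\pi\kappa x})\chi_x\psi}\qquad(\varphi,\psi\in\mathcal D).
\]
Fubini's theorem applies here because $\int dx\,\norm{\chi_x\varphi}\norm{\chi_x\psi}\leq\norm{\varphi}\norm{\psi}$, by \eqref{eq:unity} and the Cauchy--Schwarz inequality. The same bound and Lemma \ref{lem:norm} show that
\[
\Vert\Op_{\hbar'}(\tilde f)\Vert\leq\norm{\Q(f)}.
\]
Since $0\leq1-e^{-s}\leq s$ for $s\geq0$, we also have $\Vert\Op_{\hbar'}(f-\tilde f)\Vert\leq C|\kappa|$ by \eqref{eq:Op}. Therefore
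\[
\norm{\Op_{\hbar'}(f)}\leq\norm{\Q(f)}+C|\kappa|.
\]
Replacing $f$ by $f_v$ changes neither $|\mu|$ nor, by Lemma \ref{lem:norm}, the norm $\norm{\Q(f)}$. Taking the supremum over $v$ thus gives $\norm{Q_{\hbar'}^\infty(f)}\leq\norm{\Q(f)}+C|\kappa|$. Exchanging $\hbar$ and $\hbar'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The algebraic statements are trivial for $\hbar=0$, and for $\hbar\neq0$ they are Proposition \ref{prop:algebra}. The three conditions follow from Propositions \ref{prop:limits} and \ref{prop:Rieffel}.
\end{proof}

The role of Lemma \ref{lem:onto} is already visible for an observable that depends on momentum only.

\begin{exam}
Let $n=1$, let $l$ have one edge, and let $f(q,v)=\sin(v/3)$. Then $Q_\hbar^l(f)$ is diagonal with entries $\sin(2\pi\hbar a/3)$, $a\in\Z$. Its norm is $\sqrt3/2$ at $\hbar=1$ and $1$ at every irrational $\hbar$, so it is discontinuous. In the continuum, $a$ is replaced by $p(a)$, which runs through $\R$, and the norm is $1$ for every $\hbar$.
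\end{exam}

\section{Outlook}\label{sct:outlook}

The proof uses little about the family of lattices or the class of observables, and both can be varied.

\paragraph{Fewer lattices}
Lemma \ref{lem:onto} was used twice, in Proposition \ref{prop:algebra} and in Lemma \ref{lem:norm}. In both places it is enough that $p_l$ has dense range, because the functions $h_b$ are continuous and $v\mapsto\Op_\hbar(f_v)$ is norm continuous by \eqref{eq:Op}. Theorem \ref{thm:main} therefore also holds for any directed family of lattices that is closed under halving all edges, such as the finite dyadic cubic lattices. Indeed, the range of $p_l$ then contains all vectors with dyadic rational entries.

\paragraph{More observables}
We used admissibility only to stay inside $\A_0^l$ and to have finite moments. The measures on $Z^l$ with finite moments of all orders are also stable under the operations we used, since every function $\phi$ that occurred has polynomial growth. The same proof thus gives Theorem \ref{thm:main} for the larger algebra built from these measures. In that algebra, the characters $e^{2\pi ib\cdot}$ in the definition of $\A_0^l$ may be replaced by arbitrary functions in $C^\infty(G^l)$.

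\paragraph{Non-abelian groups}
Our argument depends on the basis of characters and on the Weyl relations \eqref{eq:Weyl}. It does not settle the question, raised in \cite{vN21}, of whether the theorem extends to non-abelian compact gauge groups.

\end{document}
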